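\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}
\usepackage[margin=.9in]{geometry}

\title[Uniformly Lipschitzian maps and wfpp]{Uniformly Lipschitzian maps and the weak fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\norm}[2][]{\lVert{#2}\rVert_{#1}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{abstract}
A Banach space $X$ is shown to be B-convex if and only if there is $\gamma>1$
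such that, in all spaces finitely representable in $X$, uniformly
$\gamma$-Lipschitzian self-maps of weakly compact convex sets have fixed points.
The constant is explicit and serves for all left amenable semigroups.
Thus the theorem of Goebel and Kirk extends from uniformly convex spaces to
superreflexive spaces with arbitrary norms.
For asymptotically non-expansive maps we also obtain the weak fixed point property
in every equivalent norm on $c_0$, on the compact operators and on the trace
class. The pointwise version of this property fails in a renormed Hilbert
space with normal structure.
\end{abstract}
\maketitle

\section{Introduction}
A classical theorem of Goebel and Kirk~\cite{GK73} attaches to every uniformly
convex Banach space a number $\gamma>1$ with the following property: a self-map of a
non-empty bounded closed convex set has a fixed point as soon as all its iterates
have Lipschitz constant at most $\gamma$. Casini and Maluta~\cite{CM} replaced uniform convexity
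by uniform normal structure, and Ma~\cite{Ma} recently found the threshold $\pi/2$ for
Hilbert space. These hypotheses can all be destroyed by passing to an equivalent norm.
Here we obtain such theorems from isomorphic properties of the space alone.
\par
Let $C$ be a non-empty weakly compact convex subset of a Banach space $X$.
A map $T:C\to C$ is {\em uniformly $\gamma$-Lipschitzian} if $\Lip(T^n)\leq\gamma$ for all $n$,
{\em non-expansive} if $\Lip(T)\le 1$, and {\em asymptotically non-expansive}~\cite{GK72} if
$\limsup_n\Lip(T^n)\leq 1$. The space $X$ has the {\em weak fixed point property} for
one of these classes if each map of the class, on each such $C$, has a fixed point.
When no class is named, the non-expansive maps are meant.
A semigroup $S$ is {\em left amenable} if $\ell^\infty(S)$ has a left invariant mean.
\par
Fendler and Leinert~\cite{FL} characterised the separable $C^{\ast}$-algebras whose duals have
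the weak$^{\ast}$ fixed point property, and showed that the predual of a von Neumann algebra
has the weak fixed point property exactly when it has the Radon--Nikodym property.
So in this setting a metric property is governed by an isomorphic one.
For non-expansive maps much more in this direction is now known. The weak fixed point property
holds in all reflexive spaces~\cite{OAI}, more generally in spaces with the Radon--Nikodym
property~\cite{Tan}, and in spaces isomorphic to a subspace of $c_0$~\cite{Bar}.
These proofs rest on minimal invariant sets and on arbitrarily long compositions
of non-expansive maps, and they do not tolerate Lipschitz constants above $1$.
\par
Our main result is that the theorem of Goebel and Kirk holds for weakly compact convex
sets in every B-convex space, for all left amenable semigroups and with an explicit $\gamma$.
Here $X$ is {\em B-convex} if $\ell^1$ is not finitely representable in $X$.
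This class contains all superreflexive spaces and also non-reflexive ones~\cite{Jam}.
By Alspach's example~\cite{Als}, no larger class closed under finite representability
has the property.
\par
For asymptotically non-expansive maps, fixed points were known to exist under uniform normal
structure~\cite{KimXu} and in nearly uniformly convex spaces~\cite{Xu,DL}.
A theorem of Wi\'snicki~\cite{Wis}, combined with~\cite{OAI}, gives them in superreflexive spaces.
(For a single map in a superreflexive space, an ultraproduct argument in the same spirit would also
yield some unspecified $\gamma>1$ from~\cite{OAI}.)
Our second theorem gives fixed points of these maps under a Banach--Saks type condition.
The condition is satisfied, in every equivalent norm, by $c_0$, by the $C^{\ast}$-algebras
characterised in~\cite{FL} and by their duals.
\par
We do not use the results of~\cite{OAI,Tan,Bar}. The device of inserting a distant point into a
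nonlinear expression and taking a weak limit of the outputs also occurs in~\cite{OAI}.
The iterative reduction of a radius goes back to~\cite{GK73}, and is carried out with
invariant means in~\cite{Ma}.
\par
The basic estimate and the main theorem are proved in Section~\ref{sec:ul}.
Section~\ref{sec:an} treats asymptotically non-expansive maps. It ends with a counterexample
to the pointwise version and with the questions which we could not settle.

\section{Uniformly Lipschitzian Maps}\label{sec:ul}
Banach spaces are regarded as real. A {\em mean} on a set $\Omega$ is a positive functional $\mu$ on
$\ell^\infty(\Omega)$ with $\mu(1)=1$. We write $\mu_\omega f(\omega)$ for $\mu(f)$ and
$\mu(D)$ for $\mu(1_D)$. As $C$ is weakly compact and convex, each $g:\Omega\to C$ has a
{\em barycentre} $\mu_\omega g(\omega)\in C$, determined by
$f(\mu_\omega g(\omega))=\mu_\omega f(g(\omega))$ for $f\in X^{\ast}$. It satisfies
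$\norm{y-\mu_\omega g(\omega)}\leq\mu_\omega\norm{y-g(\omega)}$ for all $y\in X$.
\par
Throughout this section a semigroup $S$ acts on $C$ by $\gamma$-Lipschitz maps, where $\gamma\geq1$,
and $m$ is a mean on $S$ with $m_sf(ts)=m_sf(s)$ for all $t\in S$. A mean $\lambda$ on $C$ is
{\em invariant} if $\lambda_xf(sx)=\lambda_xf(x)$ for all $s\in S$. An example is $f\mapsto m_sf(so)$, for any $o\in C$.
\par
Fix $N\in\NN$, a point $o\in C$ and an invariant mean $\lambda$, and put
$$\eta=\frac1{2N},\qquad r=\lambda_x\norm{x-o},\qquad b=\lambda_x x,\qquad kx=(1-\eta)x+\eta o .$$
Applying $\lambda$ to $\norm{so-o}\leq\norm{so-sx}+\norm{sx-o}$ gives
\begin{equation}\label{eq:disp}
\norm{so-o}\leq(1+\gamma)r\qquad(s\in S).
\end{equation}
For $t,s_1,\dots,s_N\in S$ define, with juxtaposition denoting composition,
$$h(t)=\lambda_x(tkx),\qquad q=s_1k\,s_2k\cdots s_Nk\,o,\qquad t_j=s_1\cdots s_j .$$
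Thus $q$ is the end of an orbit which is pushed $N$ times towards $o$, whereas $h(t)$ is the average end of
an orbit which is pushed once. Let $\EE=m_{s_1}\cdots m_{s_N}$, the mean in $s_N$ being taken first.
Left invariance, used successively in $s_N,s_{N-1},\dots,s_2$, shows that
\begin{equation}\label{eq:shift}
\EE F(t_1,\dots,t_N)=\EE F(s_1,\dots,s_N)
\end{equation}
for bounded $F$. Used in $s_1$, it shows that $f\mapsto\EE f(q)$ is again an invariant mean on $C$.
\par
The next estimate is valid in any Banach space. Its point is that the gain is of order $\eta r$,
which is also the order of the fluctuation of $h$.
\begin{prop}\label{prop:chain}
For all $t,s_1,\dots,s_N\in S$ we have $\norm{h(t)-b}\leq\gamma\eta r$ and
$$\Bigl\lVert q-\frac1N\sum_{j=1}^Nh(t_j)\Bigr\rVert\leq\gamma^N\Bigl(1-\frac\eta2\Bigr)r.$$
\end{prop}
\begin{proof}
By invariance $b=\lambda_x(tx)$, and $\norm{tkx-tx}\leq\gamma\eta\norm{x-o}$. This gives the first assertion.
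\par
The function $\varphi(y)=\lambda_x\norm{x-y}$ is convex, $\varphi(o)=r$, and
$\varphi(sy)=\lambda_x\norm{sx-sy}\leq\gamma\varphi(y)$.
Put $a_N=o$ and $a_{i-1}=s_ika_i$. Then $a_0=q$ and $\varphi(a_i)\leq\gamma^{N-i}r$.
\par
Fix $j$. Put $y_j(x)=kx$ and $y_{i-1}(x)=s_iy_i(x)$, so that $y_0(x)=t_jkx$.
If $1\leq i<j$, then $y_i(x)=ukx$ with $u=s_{i+1}\cdots s_j\in S$, whence
$$\lambda_x\norm{y_i(x)-o}\leq\lambda_x\norm{ukx-ux}+\lambda_x\norm{ux-o}
\leq(1+\gamma\eta)r\leq\gamma^{N-i}(1+\eta)r.$$
We claim that $d_i=\lambda_x\norm{ka_i-y_i(x)}$ satisfies
$$d_i\leq\gamma^{N-i}\bigl(1-\eta+2(j-i)\eta^2\bigr)r\qquad(1\leq i\leq j).$$
For $i=j$ this holds because $d_j=(1-\eta)\varphi(a_j)$. For $i<j$ we have
$$d_i\leq(1-\eta)\lambda_x\norm{a_i-y_i(x)}+\eta\lambda_x\norm{o-y_i(x)}
\leq(1-\eta)\gamma d_{i+1}+\gamma^{N-i}\eta(1+\eta)r.$$
Since $(1-\eta)^2+\eta(1+\eta)=1-\eta+2\eta^2$, the claim follows by downward induction. Hence
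$$\norm{q-h(t_j)}\leq\lambda_x\norm{a_0-y_0(x)}\leq\gamma d_1\leq\gamma^N\bigl(1-\eta+2(j-1)\eta^2\bigr)r.$$
Average over $j$ and use $(N-1)\eta^2\leq\eta/2$.
\end{proof}
We also need a law of large numbers. Fubini's theorem fails for means, so we argue by convexity
instead of symmetrisation. Put
$$\beta_N(X)=\sup\Bigl\{\frac1{2^NN}\sum_{\epsilon\in\{-1,1\}^N}
\Bigl\lVert\sum_{j=1}^N\epsilon_jx_j\Bigr\rVert\;:\;\norm{x_1},\dots,\norm{x_N}\leq1\Bigr\}.$$
\begin{lemma}\label{lem:lln}
Let $\xi:S\to X$ satisfy $\norm{\xi(s)}\leq R$ for all $s$, and $m_sf(\xi(s))=0$ for all $f\in X^{\ast}$. Then
$\EE\norm{\frac1N\sum_j\xi(s_j)}\leq2\beta_N(X)R$.
\end{lemma}
\begin{proof}
Consider the seminorm $\abs{a}=\EE\norm{\sum_ia_i\xi(s_i)}$ on $\RR^N$. For fixed $j$ and $s_1,\dots,s_{j-1}$ the function
$$\Phi(y)=m_{s_{j+1}}\cdots m_{s_N}\Bigl\lVert y+\sum_{i\neq j}a_i\xi(s_i)\Bigr\rVert$$
is convex and continuous on $X$. So there is $f\in X^{\ast}$ with $\Phi(y)\geq\Phi(0)+f(y)$ for all $y$, and therefore
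$m_{s_j}\Phi(a_j\xi(s_j))\geq\Phi(0)$. Consequently $\abs{a}$ does not increase when a coordinate of $a$ is replaced by $0$.
Splitting $\epsilon\in\{-1,1\}^N$ into its positive and negative parts, we get $\abs{(1,\dots,1)}\leq2\abs{\epsilon}$.
Now average over $\epsilon$; this finite average commutes with $\EE$.
\end{proof}
\begin{prop}\label{prop:quant}
Suppose that $\beta_N(X)\leq1/16$ and $\gamma=1+1/(16N^2)$. Then for each $o\in C$ there is a common fixed point
$x\in C$ of $S$ with $\norm{x-o}\leq34N\,m_s\norm{so-o}$.
\end{prop}
\begin{proof}
With $\theta=e^{-1/(16N)}$ we have
\begin{equation}\label{eq:theta}
\gamma^N\Bigl(1-\frac\eta2\Bigr)+\frac{\gamma\eta}4\leq\gamma^N\Bigl(1-\frac1{8N}\Bigr)\leq\theta<1.
\end{equation}
Given $o$ and $\lambda$, let $p=m_th(t)\in C$. By Proposition~\ref{prop:chain}, $\norm{p-b}\leq\gamma\eta r$ and
$\norm{h(t)-p}\leq2\gamma\eta r$. In particular $\norm{p-o}\leq2r$.
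Lemma~\ref{lem:lln} for $\xi=h-p$, together with \eqref{eq:shift}, gives
$$\EE\Bigl\lVert\frac1N\sum_jh(t_j)-p\Bigr\rVert\leq\frac{\gamma\eta r}4 .$$
So $\EE\norm{q-p}\leq\theta r$ by Proposition~\ref{prop:chain} and \eqref{eq:theta}.
\par
We now replace $o$ by $p$ and $\lambda$ by the invariant mean $f\mapsto\EE f(q)$, and repeat.
Starting from $o_0=o$ and the mean $f\mapsto m_sf(so)$, we obtain points $o_i\in C$ and associated numbers
$r_i\leq\theta^ir_0$ with $\norm{o_{i+1}-o_i}\leq2r_i$. The $o_i$ converge to a point $x$ with
$\norm{x-o}\leq2r_0/(1-\theta)\leq34Nr_0$. By \eqref{eq:disp}, $sx=x$ for all $s\in S$.
\end{proof}
\begin{theorem}\label{thm:main}
Let $X$ be a Banach space. Each of the following conditions implies the others, where $C$ ranges over the non-empty
weakly compact convex subsets of all Banach spaces finitely representable in $X$.
\begin{itemize}
\item[(i)] $X$ is B-convex.
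\item[(ii)] There is $\gamma>1$ such that every left amenable semigroup acting on some $C$ by
$\gamma$-Lipschitz maps has a common fixed point.
\item[(iii)] There is $\gamma>1$ such that every $T:C\to C$ with $\limsup_n\Lip(T^n)<\gamma$ has a fixed point.
\item[(iv)] Every asymptotically non-expansive map $T:C\to C$ has a fixed point.
\end{itemize}
\end{theorem}
\begin{proof}
By Pisier's theorem~\cite{Pis}, a B-convex space has Rademacher type $p$ for some $p>1$. If $M$ is the type constant, then
$\beta_N(X)\leq MN^{1/p-1}$. Moreover $\beta_N(Y)\leq\beta_N(X)$ whenever $Y$ is finitely representable in $X$.
So (i) implies (ii) by Proposition~\ref{prop:quant}, with
$$\gamma=1+\frac1{16N^2},\qquad N=\bigl\lceil(16M)^{p/(p-1)}\bigr\rceil .$$
\par
To deduce (iii) from (ii), choose $n_0$ with $\Lip(T^n)\leq\gamma$ for $n\geq n_0$. The semigroup $\{T^n:n\geq n_0\}$
is commutative, hence amenable. A common fixed point $x$ satisfies $Tx=T^{n_0+1}x=x$.
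Condition (iv) is a special case of (iii).
\par
If (i) fails, then $\ell^1$, and hence $L^1[0,1]$, is finitely representable in $X$. Alspach~\cite{Als} constructed a
fixed point free isometry of a weakly compact convex subset of $L^1[0,1]$ into itself. So (iv) fails.
\end{proof}
Superreflexive spaces are B-convex and reflexive, so we obtain:
\begin{corollary}
For every superreflexive Banach space there is $\gamma>1$ such that each uniformly $\gamma$-Lipschitzian self-map of a
non-empty bounded closed convex subset has a fixed point. The same $\gamma$ gives common fixed points for left amenable semigroups of
$\gamma$-Lipschitz self-maps.
\end{corollary}

\section{Asymptotically Non-expansive Maps}\label{sec:an}
The spaces $c_0$, $\mathcal K(H)$ and $\mathcal K(H)^{\ast}$ are not B-convex for infinite dimensional $H$,
and Lemma~\ref{lem:lln} gives nothing for them. When the Lipschitz constants tend to $1$, however, it is enough to find
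a few small averages of the $h(t_j)$.
\par
A {\em tree of height $N$} in $W\subset X$ is a family $x_A\in W$, indexed by $A\in\NN^j$ for $1\leq j\leq N$, such that
for each $A\in\NN^j$ with $0\leq j<N$ the sequence $(x_{(A,i)})_i$ converges weakly to some $z_A\in X$.
We call the $z_A$ the {\em limits} of the tree. A {\em branch} consists of the initial segments
$A_0=\emptyset,A_1,\dots,A_N$ of an element of $\NN^N$. Its {\em deviation} is $\sum_{j=1}^N(x_{A_j}-z_{A_{j-1}})$.
\begin{definition}\label{def:tbs}
We say that $X$ has the {\em tree Banach--Saks property} if for each $\epsilon>0$ there is $N$ as follows.
Every relatively weakly compact subset $W$ of the unit ball admits a finite partition and a number $\delta>0$ such that
each tree of height $N$ which is contained in one piece, and whose limits lie in one ball of radius $\delta$,
has a branch with deviation of norm at most $\epsilon N$.
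\end{definition}
Since $\epsilon$ is arbitrary, this property is an isomorphic invariant. It passes to closed subspaces.
\begin{prop}\label{prop:examples}
The following spaces have the tree Banach--Saks property.
\begin{itemize}
\item[(i)] Spaces which are asymptotically uniformly smooth, in the sense that for each $\epsilon>0$ there is $t>0$ with
$\limsup_i\norm{x+u_i}\leq1+\epsilon t$ whenever $\norm{x}\leq1$, $\norm{u_i}\leq t$ and $u_i\to0$ weakly.
\item[(ii)] The algebra $\mathcal K(H)$ of compact operators on a Hilbert space, and hence $c_0$.
\item[(iii)] The trace class $\mathcal K(H)^{\ast}$.
\end{itemize}
\end{prop}
\begin{proof}
(i) By homogeneity and convexity, $\limsup_i\norm{x+u_i}\leq R+2\epsilon$ whenever $R\geq2/t$, $\norm{x}\leq R$,
$\norm{u_i}\leq2$ and $u_i\to0$ weakly. So in any tree in the unit ball we can choose, step by step, a branch with deviation
of norm at most $2/t+3\epsilon N$. This is at most $4\epsilon N$ for large $N$, and no partition is needed.
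\par
(ii) We verify the condition in (i). By density we may assume that $x=PxP$ for a projection $P$ of finite rank. Then
$\norm{Pu_iP}\to0$. Decomposing with respect to $P$ and $1-P$, we see that $\limsup_i\norm{x+u_i}$ is at most the norm of the matrix
$\left(\begin{smallmatrix}1&t\\t&t\end{smallmatrix}\right)$. For $t\leq1/2$ this is at most $1+2t^2$.
\par
(iii) Let $W$ be a relatively weakly compact subset of the unit ball. By Akemann's criterion~\cite[Theorem III.5.4]{Tak} there is a projection $P$ of finite rank $n$ with
$\norm[1]{(1-P)x(1-P)}\leq\epsilon$ for all $x$ in the weak closure of $W$. Let $R$ denote either of the real linear contractions
$x\mapsto Px$ and $x\mapsto Px^{\ast}(1-P)$. Products $R(x)R(y)^{\ast}$ lie in the finite dimensional space $B(PH)$.
Put $\delta=1/(8n^2)$, and partition $W$ so that, for both maps $R$, the operator $R(x)R(x)^{\ast}$ varies by at most $\delta$ in operator norm on each piece.
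\par
Consider a tree as in Definition~\ref{def:tbs}. The operators $R(z_A)R(z_A)^{\ast}$ vary by at most $4\delta$.
At a node $A$ the sequence $v_i=R(x_{(A,i)}-z_A)$ is weakly null. Hence, in norm, $v_iR(y)^{\ast}\to0$ for each fixed $y$, and
$$v_iv_i^{\ast}-\bigl(R(x_{(A,i)})R(x_{(A,i)})^{\ast}-R(z_A)R(z_A)^{\ast}\bigr)\to0.$$
So we can choose a branch such that, for both maps $R$, the increments $u_j=R(x_{A_j}-z_{A_{j-1}})$ satisfy
$$\norm{u_ju_j^{\ast}-u_1u_1^{\ast}}\leq7\delta,\qquad\norm{u_j(u_1+\dots+u_{j-1})^{\ast}}\leq\delta/2 .$$
For $V=\sum_ju_j$ it follows that $VV^{\ast}\leq N(u_1u_1^{\ast}+8\delta P)$. Taking traces of square roots,
$$\norm[1]{V}\leq\sqrt N\bigl(\norm[1]{u_1}+n\sqrt{8\delta}\bigr)\leq3\sqrt N .$$
Since $x=Px+(1-P)xP+(1-P)x(1-P)$, the deviation has norm at most $6\sqrt N+2\epsilon N$. This is at most
$3\epsilon N$ if $N\geq36/\epsilon^2$.
\end{proof}
Let now $T:C\to C$ satisfy $\Lip(T^n)\leq\kappa_n$ for $n\geq n_0$, where $\kappa_n\geq1$ and $\kappa_n\to1$.
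The additive semigroup $S=\{n:n\geq n_0\}$ acts through the powers of $T$. We fix an invariant mean $m$ on $S$; it vanishes on finite sets.
We keep the multiplicative notation of Section~\ref{sec:ul}. Passing to the smallest closed convex $S$-invariant set containing a given point, we assume that $C$ is separable.
Then its weak topology is metrisable.
\par
With $\eta$ fixed, define for $o\in C$ and $L\geq1$ the invariant mean
$$\mu^{o,L}(f)=m_{s_1}\cdots m_{s_L}f(s_1k\cdots s_Lk\,o),\qquad\text{where } kx=(1-\eta)x+\eta o .$$
A mean $\mu$ on $C$, restricted to the weakly continuous functions, is a Radon probability measure. We write $\supp\mu$ for its support.
The following lemma is a substitute for the Goebel--Karlovitz lemma. The choice of $K$ adapts a minimal set argument used in~\cite{Xu}.
\begin{lemma}\label{lem:min}
There are a non-empty closed convex set $K\subset C$ and a number $r\geq0$ such that every $\mu=\mu^{o,L}$ with $o\in K$ satisfies
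$$\supp\mu\subset K\qquad\text{and}\qquad\mu_x\bigl\lvert\,\norm{x-y}-r\,\bigr\rvert=0\quad\text{for all }y\in K.$$
\end{lemma}
\begin{proof}
Call a non-empty closed convex set $K\subset C$ {\em stable} if $\supp\mu^{o,L}\subset K$ for all $o\in K$ and all $L$.
By weak compactness and Zorn's lemma there is a minimal stable set $K$.
\par
Call $g:C\to[0,\infty)$ {\em admissible} if it is convex and Lipschitz, and $g(sy)\leq\kappa_sg(y)$ for $s\in S$, $y\in C$.
Then $g(s_1k\cdots s_Lk\,o)\leq\kappa_{s_1}\cdots\kappa_{s_L}g(o)$. As $m_s\kappa_s=1$, we get
\begin{equation}\label{eq:adm}
\mu^{o,L}\bigl((g-g(o))_+\bigr)=0 .
\end{equation}
The sets $\{g\leq g(o)+\epsilon\}$ are weakly closed, and by \eqref{eq:adm} they have mean $1$. So $\supp\mu^{o,L}\subset\{g\leq g(o)\}$.
Hence all non-empty sets $K\cap\{g\leq c\}$ are stable. By minimality, $g$ is constant on $K$.
\par
For $\mu=\mu^{o,L}$ with $o\in K$ put
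$$\varphi_\mu(y)=\mu_x\norm{x-y},\qquad\psi_\mu(y)=\min\{c\geq0:\mu_x(\norm{x-y}-c)_+=0\}.$$
Both functions are convex and $1$-Lipschitz, and they are admissible because $\mu$ is invariant.
Let $\varphi(\mu)\leq\psi(\mu)$ be their constant values on $K$.
\par
Let $\nu$ be any mean of the same kind. Its barycentre $b_\nu$ lies in $K$, and $\norm{x-b_\nu}\leq\varphi_\nu(x)$ for all $x\in C$.
So \eqref{eq:adm} for $g=\varphi_\nu$ gives $\psi(\mu)=\psi_\mu(b_\nu)\leq\varphi(\nu)$.
Since $\mu$ and $\nu$ are arbitrary, all the numbers $\varphi(\mu)$ and $\psi(\mu)$ have one value $r$.
For $y\in K$ the function $x\mapsto\norm{x-y}-r$ and its positive part thus both have $\mu$-mean zero, and so does its absolute value.
\end{proof}
\begin{theorem}\label{thm:an}
A Banach space with the tree Banach--Saks property has, in every equivalent norm, the weak fixed point property for
asymptotically non-expansive maps.
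\end{theorem}
\begin{proof}
By isomorphic invariance it suffices to treat the given norm. Take $N$ from Definition~\ref{def:tbs} for $\epsilon=1/4$, and let
$\eta$, $\gamma$ and $\theta$ be as in Proposition~\ref{prop:quant} and its proof. Choose $n_0$ so that $\kappa_n\leq\gamma$ for $n\geq n_0$.
Let $K$ and $r$ be given by Lemma~\ref{lem:min}, fix $o\in K$ and put $\lambda=\mu^{o,1}$. Then $\lambda_x\norm{x-o}=r$, and we define
$b$, $h$, $q$ and $t_j$ as in Section~\ref{sec:ul}. If $r=0$, then $o$ is fixed by $S$ by \eqref{eq:disp}, and hence by $T$.
Suppose that $r>0$.
\par
By Proposition~\ref{prop:chain}, $W=\{(h(t)-b)/(\gamma\eta r):t\in S\}$ is a relatively weakly compact subset of the unit ball.
Take its partition and $\delta$ from Definition~\ref{def:tbs}. The indices $t$ belonging to one of the pieces form a set $D\subset S$ with $m(D)>0$.
Let $\sigma$ be the non-zero Radon measure on $C$ given on weakly continuous functions by $f\mapsto m_t\bigl(1_D(t)f(h(t))\bigr)$.
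For $f\in X^{\ast}$ and $a=\max_Kf$ we have
$$m_t\bigl(f(h(t))-a\bigr)_+\leq m_t\lambda_x\bigl(f(tkx)-a\bigr)_+=\mu^{o,2}\bigl((f-a)_+\bigr)=0 .$$
So $\sigma$ is supported in $K$.
\par
Choose $0<\delta_1\leq\gamma\eta r\delta$ with $2\delta_1<(1-\theta)r$. As $K$ is separable, there is $p\in K$ such that the weakly compact set
$B=\{y\in K:\norm{y-p}\leq\delta_1\}$ has measure $c=\sigma(B)>0$. By Urysohn's lemma,
\begin{equation}\label{eq:mass}
m(\{t\in D:h(t)\in U\})\geq c\qquad\text{for every weakly open }U\supset B.
\end{equation}
\par
Put $F_N(s_1,\dots,s_N)=\bigl\lvert\,\norm{q-p}-r\,\bigr\rvert$ and $F_{j-1}=m_{s_j}F_j$. By Lemma~\ref{lem:min}, $F_0=0$.
Call $(s_1,\dots,s_j)$ {\em good} if $t_1,\dots,t_j\in D$ and
$$F_j(s_1,\dots,s_j)\leq\delta_1(c/2)^{N-j}.$$
The empty tuple is good. Let $(s_1,\dots,s_{j-1})$ be good, where $j\leq N$, and let $U\supset B$ be weakly open.
By Markov's inequality, the $s_j$ which violate the bound on $F_j$ form a set of mean at most $c/2$.
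By \eqref{eq:mass} and invariance, the $s_j$ with $t_j\in D$ and $h(t_j)\in U$ form a set of mean at least $c$.
So there is a good extension with $h(t_j)\in U$. Since $C$ is weakly compact and metrisable, there is even a sequence of good extensions along which
$h(t_j)$ converges weakly to a point of $B$.
\par
Doing this at each node, we obtain a tree of height $N$ in $h(D)$ with all limits in $B$. After translation and scaling,
Definition~\ref{def:tbs} applies to it. We get a good tuple $(s_1,\dots,s_N)$ and points $z_1,\dots,z_N\in B$ with
$\norm{\frac1N\sum_j(h(t_j)-z_j)}\leq\gamma\eta r/4$. For this tuple Proposition~\ref{prop:chain} and \eqref{eq:theta} give
$$r-\delta_1\leq\norm{q-p}\leq\gamma^N\Bigl(1-\frac\eta2\Bigr)r+\frac{\gamma\eta r}4+\delta_1\leq\theta r+\delta_1 ,$$
contrary to the choice of $\delta_1$.
\end{proof}
By Proposition~\ref{prop:examples} the theorem applies to every space isomorphic to a subspace of $\mathcal K(H)$ or of $\mathcal K(H)^{\ast}$.
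In particular it contains the main theorem of~\cite{Bar}. It also strengthens \cite[Corollary 2.1]{FL}:
\begin{corollary}
For a von Neumann algebra $M$ these conditions are equivalent.
\begin{itemize}
\item[(i)] $M$ is atomic.
\item[(ii)] $M_{\ast}$ has the weak fixed point property.
\item[(iii)] In every equivalent norm, $M_{\ast}$ has the weak fixed point property for asymptotically non-expansive maps.
\end{itemize}
\end{corollary}
\begin{proof}
The predual of an atomic algebra is an $\ell^1$-sum of trace classes, so it embeds into a trace class. Hence (i) implies (iii).
Trivially (iii) implies (ii), and (ii) implies (i) by \cite[Lemma 2.1]{FL}.
\end{proof}
A map $T$ is {\em pointwise asymptotically non-expansive}~\cite{KX} if for each $x$ there are numbers $\alpha_n(x)\to1$ with
$\norm{T^nx-T^ny}\leq\alpha_n(x)\norm{x-y}$ for all $y$. On bounded sets such maps are of asymptotically non-expansive type in the sense of Kirk~\cite{Kirk}.
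It has been asked whether they have fixed points in all spaces with the fixed point property; see~\cite{KX,DL}.
\begin{remark}
There is an equivalent norm on $\ell^2$, with normal structure, for which some continuous pointwise asymptotically non-expansive
self-map of a bounded closed convex set has no fixed point. So the uniformity in $x$ cannot be dropped from
Theorems~\ref{thm:main} and~\ref{thm:an}.
\end{remark}
\begin{proof}
Put $\norm{x}^2=\max(\norm[\infty]{x},\frac12\norm[2]{x})^2+Q(x)$, where $Q(x)=\sum_j4^{-j}x_j^2$. Then
$$\Bigl\lVert z-\frac{x+y}2\Bigr\rVert^2\leq\frac{\norm{z-x}^2+\norm{z-y}^2}2-\frac{Q(x-y)}4.$$
So the midpoint of two distinct points of a bounded convex set is never diametral, which gives normal structure.
\par
Let $C=\{x:0\leq x_j\leq1,\ \sum_jx_j\leq2\}$. For $t\geq1$ define $e(t)\in C$ by $e(t)_j=\min\bigl(1,(2-2\abs{t-j})_+\bigr)$.
This is the polygon through $e_1,e_1+e_2,e_2,e_2+e_3,\dots$, traversed with speed $2$, and
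$$\min(\abs{t-s},1)\leq\norm[\infty]{e(t)-e(s)}\leq\min(2\abs{t-s},1).$$
Put
$$\tau(x)=\max\Bigl(1,\ \sup_{t\geq1}\bigl(t-t^2\norm[\infty]{x-e(t)}\bigr)\Bigr),\qquad Tx=e\bigl(\sqrt{\tau(x)^2+1}\bigr).$$
Fix $x\in C$ and $0<\epsilon<1$. As $x_j\to0$, there is $R\geq1$ such that $\norm[\infty]{y-e(t)}\geq\epsilon/2\geq1/t$ whenever
$t\geq R$ and $\norm[\infty]{y-x}\leq1-\epsilon$. On this neighbourhood of $x$, therefore, $\tau$ is bounded by $R$ and is $R^2$-Lipschitz for $\norm[\infty]{\cdot}$.
Hence $T$ is well defined and continuous. Since $\tau(e(s))=s$, we have $T^ny=e(\sqrt{\tau(y)^2+n})$, and $T$ has no fixed point.
\par
The vector $u=T^nx-T^ny$ has at most four non-zero coordinates, all of index greater than $\sqrt n-1$. So
$\norm{u}\leq(1+o(1))\norm[\infty]{u}$ as $n\to\infty$, uniformly in $y$. If $\norm[\infty]{y-x}\leq1-\epsilon$, then
$\norm[\infty]{u}\leq2R^3n^{-1/2}\norm{x-y}$. Otherwise $\norm[\infty]{u}\leq1\leq\norm{x-y}/(1-\epsilon)$.
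As $\epsilon$ is arbitrary, the assertion follows.
\end{proof}
\begin{remark}
Our method fixes $N$ before the map is given, so it requires a uniform hypothesis on the space.
We have not been able to decide whether asymptotically non-expansive maps have fixed points in all reflexive spaces, nor whether
every space not containing $\ell^1$ has the weak fixed point property.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Als} D.~E. Alspach, \emph{A fixed point free nonexpansive map}, Proc. Amer. Math. Soc. \textbf{82} (1981), 423--424.
\bibitem{Bar} C.~S. Barroso, \emph{Every Banach space isomorphic to $c_0$ has the weak fixed point property}, arXiv:2612.09234.
\bibitem{CM} E.~Casini and E.~Maluta, \emph{Fixed points of uniformly Lipschitzian mappings in spaces with uniformly normal structure}, Nonlinear Anal. \textbf{9} (1985), 103--108.
\bibitem{DL} T.~Dom\'{\i}nguez Benavides and P.~Lorenzo Ram\'{\i}rez, \emph{Fixed points for mappings of asymptotically nonexpansive type}, Fixed Point Theory \textbf{24} (2023), 569--582.
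\bibitem{FL} G.~Fendler and M.~Leinert, \emph{Separable $C^{\ast}$-algebras and weak$^{\ast}$-fixed point property}, arXiv:1303.5557.
\bibitem{GK72} K.~Goebel and W.~A. Kirk, \emph{A fixed point theorem for asymptotically nonexpansive mappings}, Proc. Amer. Math. Soc. \textbf{35} (1972), 171--174.
\bibitem{GK73} K.~Goebel and W.~A. Kirk, \emph{A fixed point theorem for transformations whose iterates have uniform Lipschitz constant}, Studia Math. \textbf{47} (1973), 135--140.
\bibitem{Jam} R.~C. James, \emph{A nonreflexive Banach space that is uniformly nonoctahedral}, Israel J. Math. \textbf{18} (1974), 145--155.
\bibitem{KimXu} T.-H. Kim and H.-K. Xu, \emph{Remarks on asymptotically nonexpansive mappings}, Nonlinear Anal. \textbf{41} (2000), 405--415.
\bibitem{Kirk} W.~A. Kirk, \emph{Fixed point theorems for non-Lipschitzian mappings of asymptotically nonexpansive type}, Israel J. Math. \textbf{17} (1974), 339--346.
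\bibitem{KX} W.~A. Kirk and H.-K. Xu, \emph{Asymptotic pointwise contractions}, Nonlinear Anal. \textbf{69} (2008), 4706--4712.
\bibitem{Ma} Y.~Ma, \emph{The sharp fixed-point threshold for uniformly Lipschitzian maps on Hilbert and CAT(0) spaces}, arXiv:2612.05799.
\bibitem{OAI} OpenAI, \emph{Fixed points of nonexpansive maps in reflexive Banach spaces}, preprint, September 2026, github.com/openai/math.
\bibitem{Pis} G.~Pisier, \emph{Sur les espaces de Banach qui ne contiennent pas uniform\'ement de $\ell^1_n$}, C. R. Acad. Sci. Paris S\'er. A \textbf{277} (1973), 991--994.
\bibitem{Tak} M.~Takesaki, \emph{Theory of operator algebras I}, Springer, New York, 1979.
\bibitem{Tan} R.~Tanaka, \emph{Reading OpenAI's fixed-point argument in reflexive Banach spaces: ordered trees, finite switching, and an RNP extension}, expository note, October 2026.
\bibitem{Wis} A.~Wi\'snicki, \emph{The super fixed point property for asymptotically nonexpansive mappings}, Fund. Math. \textbf{217} (2012), 265--277.
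\bibitem{Xu} H.-K. Xu, \emph{Existence and convergence for fixed points of mappings of asymptotically nonexpansive type}, Nonlinear Anal. \textbf{16} (1991), 1139--1146.
\end{thebibliography}

\end{document}
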